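\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cs}{\mathrm{csupp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Jr}{\mathsf r}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Duality for commutative triples]{Duality and strong commutativity for $\square$-irreducible representations of $p$-adic $\mathrm{GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two conjectures of K.~Y.~Chan on derivatives and integrals for $p$-adic general linear groups and their inner forms. For all $\square$-irreducible representations, pre-commutativity implies strong commutativity, and strongly commutative triples satisfy a left-right duality. We characterize these triples by poles of intertwining operators, and also by semisimplified Jacquet modules. The latter criterion reduces the array of commutation conditions in generalized Gan-Gross-Prasad relevance to a single condition. Finally, we prove versions of both conjectures for arbitrary irreducible representations.
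\end{abstract}
\maketitle

\section{Introduction}

Chan's quotient branching law for $p$-adic general linear groups \cite{Ch22b} is expressed through a commutation relation between right derivatives and left integrals, introduced in \cite{Ch22a}. The relation is defined for all $\square$-irreducible representations. Its two basic properties were proved in \cite{Ch22a} for essentially square-integrable representations, and were conjectured in general.

We state the solutions of these conjectures in Sections \ref{ss strong} and \ref{ss duality}. Section \ref{ss criteria} gives two criteria for the commutation, and Section \ref{ss general} explains what holds without $\square$-irreducibility.

\subsection{Derivatives and integrals}

Let $D$ be a central division algebra of dimension $d^2$ over a non-Archimedean local field $F$, and let $G_n=\mathrm{GL}_n(D)$. Representations are smooth and complex. Write $\Irr$ for the irreducible representations of all the $G_n$, and $n(\pi)=n$ for a representation $\pi$ of $G_n$. Normalized parabolic induction is denoted by $\times$. The normalized Jacquet functor for a composition $\alpha$ is denoted by $\Jr_\alpha$, or by $\Jr$ when the block sizes are clear. Let $\Irr^\square$ be the set of $\sigma\in\Irr$ with $\sigma\times\sigma$ irreducible.

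For $\sigma\in\Irr^\square$ and $\pi\in\Irr$, the \emph{integrals} $I^L_\sigma(\pi)$ and $I^R_\sigma(\pi)$ are the socles of $\sigma\times\pi$ and $\pi\times\sigma$. They are irreducible. The \emph{derivatives} are the irreducible representations determined by
\[ D^R_\sigma(\pi)\boxtimes\sigma\hookrightarrow\Jr\pi,\qquad \sigma\boxtimes D^L_\sigma(\pi)\hookrightarrow\Jr\pi, \]
and are zero when no such embedding exists.

\subsection{Strongly commutative triples}\label{ss strong}

\begin{definition}[{\cite[Definition 1.1]{Ch22a}}]
Let $\sigma,\sigma'\in\Irr^\square$, $\pi\in\Irr$ and $\omega=I^L_{\sigma'}(\pi)$. Consider
\begin{equation}\label{eq triple}
D^R_\sigma(\omega)\boxtimes\sigma\hookrightarrow\Jr\omega\hookrightarrow\Jr(\sigma'\times\pi)\twoheadrightarrow\sigma'\dot\times^1\Jr\pi .
\end{equation}
The last term is the top layer of the geometric lemma, in which $\sigma'$ is multiplied with the first factor of $\Jr\pi$. The triple $(\sigma,\sigma',\pi)$ is \emph{pre-RdLi-commutative} if $D^R_\sigma(\pi)\neq0$ and \eqref{eq triple} is non-zero. It is \emph{strongly RdLi-commutative} if moreover \eqref{eq triple} factors through $(\sigma'\times D^R_\sigma(\pi))\boxtimes\sigma$. Exchanging left and right gives the \emph{LdRi} notions.
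\end{definition}

Our first result is \cite[Conjecture 1.2]{Ch22a}.

\begin{theorem}[=Part of Theorem \ref{thm equiv}]\label{thm A}
Let $\sigma,\sigma'\in\Irr^\square$ and $\pi\in\Irr$. If $(\sigma,\sigma',\pi)$ is pre-RdLi-commutative, then it is strongly RdLi-commutative.
\end{theorem}

\subsection{Duality}\label{ss duality}

Our second result is \cite[Conjecture 9.14]{Ch22a}. A triple whose last entry is zero is regarded as not commutative.

\begin{theorem}[=Corollary \ref{cor duality}]\label{thm B}
Let $\sigma,\sigma'\in\Irr^\square$ and $\pi\in\Irr$. Then $(\sigma,\sigma',\pi)$ is strongly RdLi-commutative if and only if $(\sigma',\sigma,I^L_{\sigma'}\circ D^R_\sigma(\pi))$ is strongly LdRi-commutative. The same holds for pre-commutativity.
\end{theorem}

For essentially square-integrable $\sigma$ and $\sigma'$, these are Theorems 1.3 and 1.6 of \cite{Ch22a}. That article also has partial results when $D^R_\sigma(\pi)\boxtimes\sigma$ is a direct summand of $\Jr\pi$. The behaviour of triples attached to segments under smooth duals is studied in \cite{Ch24}.

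\subsection{Criteria for commutativity}\label{ss criteria}

The combinatorial criterion of \cite[Theorem 1.5]{Ch22a} uses invariants attached to segments. We give two criteria that hold in general.

Put $\sigma_s=|\mathrm{Nrd}|^s\sigma$. Let $\Lambda^R_\sigma(\pi)$ be the order of the pole at $s=0$ of the standard intertwining operator $\sigma_s\times\pi\to\pi\times\sigma_s$. Let $\Lambda^L_\sigma(\pi)$ be the order for the operator in the opposite direction.

\begin{theorem}[=Part of Theorem \ref{thm equiv}]\label{thm C}
Let $\sigma,\sigma'\in\Irr^\square$ and $\pi\in\Irr$. Then $(\sigma,\sigma',\pi)$ is strongly RdLi-commutative if and only if $D^R_\sigma(\pi)\neq0$ and
\[ \Lambda^R_\sigma(I^L_{\sigma'}(\pi))=\Lambda^R_\sigma(\pi). \]
\end{theorem}

If $\pi_1\boxtimes\pi_2$ is an irreducible subquotient of $\Jr_{m,n(\pi)-m}\pi$ for some $0\le m\le n(\pi)$, call $\pi_1$ a \emph{left factor} and $\pi_2$ a \emph{right factor} of $\pi$. Let $\cL(\pi)$ and $\cR(\pi)$ be the sets of cuspidal supports of the left and of the right factors. For a multiset $\gamma$ of cuspidal representations, let $\pi_\gamma$ be the direct summand of $\Jr\pi$ on which the first factor has cuspidal support $\gamma$.

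\begin{definition}
Let $\tau,\pi,\omega\in\Irr$. The pair $(\tau,\pi)$ is \emph{separated in $\omega$} if there is $\gamma$ such that
\[ \omega_\gamma\text{ is irreducible},\qquad \gamma\in\cL(\tau),\qquad \cs(\omega)-\gamma\in\cR(\pi). \]
\end{definition}

This condition depends only on semisimplified Jacquet modules, and it is symmetric between left and right.

\begin{theorem}[=Special case of Theorem \ref{thm sep}]\label{thm D}
Let $\sigma,\sigma'\in\Irr^\square$, $\pi\in\Irr$ and $\omega=I^L_{\sigma'}(\pi)$. Then $(\sigma,\sigma',\pi)$ is strongly RdLi-commutative if and only if $D^R_\sigma(\omega)\neq0$ and $(D^R_\sigma(\omega),\pi)$ is separated in $\omega$.
\end{theorem}

The same criterion holds for sequences of derivatives and integrals. It therefore applies to generalized GGP relevant pairs (Corollary \ref{cor ggp}).

\subsection{Beyond $\square$-irreducible representations}\label{ss general}

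For arbitrary irreducible $\sigma$ and $\sigma'$, derivatives and integrals are not uniquely defined, so we make the maps part of the data. Let $\sigma,\sigma',\tau,\pi,\omega\in\Irr$ with $n(\sigma)\le n(\pi)$, and take non-zero maps
\[ \iota:\tau\boxtimes\sigma\to\Jr\omega,\qquad q:\Jr\omega\to\sigma'\boxtimes\pi . \]
The map $q$ gives an embedding $\omega\hookrightarrow\sigma'\times\pi$, so \eqref{eq triple} makes sense with $\iota$ as its first arrow. The last arrow of \eqref{eq triple} restricts functions to a Levi subgroup. Hence, by Frobenius reciprocity in the first factor, \eqref{eq triple} corresponds to
\begin{equation}\label{eq g}
g=\Jr(q)\circ\Jr(\iota):\ \Jr\tau\boxtimes\sigma\longrightarrow\sigma'\boxtimes\Jr\pi .
\end{equation}
For $W\subset\Jr\pi$, the map \eqref{eq triple} factors through $\sigma'\dot\times^1W$ if and only if $\im g\subset\sigma'\boxtimes W$.

\begin{theorem}[proved in Section \ref{s general}]\label{thm E}
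With the notation above:
\begin{enumerate}
\item The image of $g$ is semisimple. Equivalently, \eqref{eq triple} factors through $\sigma'\dot\times^1\mathrm{soc}(\Jr\pi)$.
\item There is a bijection between the pairs $(\iota,q)$ and the pairs of non-zero maps $\iota^*:\Jr\omega\to\tau\boxtimes\sigma$, $q^*:\sigma'\boxtimes\pi\to\Jr\omega$, under which $g$ and $\Jr(\iota^*)\circ\Jr(q^*)$ have isomorphic images.
\item If at least one of $\sigma,\sigma'$ is $\square$-irreducible, the image of $g$ is zero or irreducible.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are the forms of the two conjectures that we obtain with no hypothesis. We do not know whether the conclusion of (3) holds when neither $\sigma$ nor $\sigma'$ is $\square$-irreducible.

\subsection{Key ideas in the proofs}

The main observation is Proposition \ref{prop leading}. The order $\Lambda^R_\sigma(\pi)$ and the subspace $D^R_\sigma(\pi)\boxtimes\sigma\subset\Jr\pi$ can both be recovered from the restriction of $\Jr\pi$ to the single factor $G_{n(\sigma)}$. They are therefore compatible with every $G_{n(\sigma)}$-equivariant map between Jacquet modules. Theorems \ref{thm A}, \ref{thm B} and \ref{thm C} follow from this.

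The use of pole orders as invariants of $\square$-irreducible representations comes from Kang-Kashiwara-Kim-Oh \cite{KKKO15,KKKO18} and Lapid-M\'inguez \cite{LM18}. Droschl \cite{Dr26b} has recently identified these orders with dimensions of Hom spaces over a preprojective algebra, for representations attached to rigid components. We do not use that result, but in those cases it makes Theorem \ref{thm C} a condition in linear algebra.

For Theorem \ref{thm D} we take derivatives for as long as the commutation persists, and show that the process ends at an irreducible summand of a Jacquet module. This extends Chan's idea of completing a triple to an irreducible pair. Unmixed pairs, and the PBW argument in Lemma \ref{lem common}, are in the spirit of \cite{TW16,KKOP18}.

Theorem \ref{thm E}(1) uses the relative hard Lefschetz theorem. Related geometric methods give the semisimplicity of Jantzen layers of induced representations in \cite{FH24,Ci26,Dr26a}. The proofs of Theorems \ref{thm A}--\ref{thm D} do not use perverse sheaves.

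\subsection{Organization}

Section \ref{s prelim} fixes notation. Section \ref{s poles} computes the leading term of an intertwining operator on a Jacquet module. Section \ref{s strong} proves the two conjectures. Section \ref{s sep} proves the separation criterion and applies it to branching laws. Section \ref{s general} treats arbitrary irreducible representations.

\section{Preliminaries}\label{s prelim}

Each statement in Sections \ref{s prelim}--\ref{s strong} has a \emph{left version}, obtained by reversing the order of all blocks, with the same proof. When the side is not indicated, $D_\sigma=D^R_\sigma$ and $\Lambda_\sigma=\Lambda^R_\sigma$.

\subsection{Adjointness and $\square$-irreducible representations}

Frobenius reciprocity and Bernstein's second adjointness give
\begin{equation}\label{eq adj}
\begin{aligned}
\Hom(\omega,\pi_1\times\pi_2)&\cong\Hom(\Jr\omega,\pi_1\boxtimes\pi_2),\\
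\Hom(\pi_2\times\pi_1,\omega)&\cong\Hom(\pi_1\boxtimes\pi_2,\Jr\omega).
\end{aligned}
\end{equation}

Let $\sigma\in\Irr^\square$, $k=n(\sigma)$ and $\kappa\in\Irr$. We use the following facts from \cite{KKKO15} and \cite[Section 2]{LM18}; see \cite[Section 1.1]{Ch22a} for their use over $D$. The socle $I^R_\sigma(\kappa)$ of $\kappa\times\sigma$ is irreducible, occurs with multiplicity one, is isomorphic to the cosocle of $\sigma\times\kappa$, and determines $\kappa$. In particular,
\begin{equation}\label{eq one}
\dim\Hom(\kappa\boxtimes\sigma,\Jr(\kappa\times\sigma))=\dim\Hom(\sigma\times\kappa,\kappa\times\sigma)=1 .
\end{equation}

It follows that for $\pi\in\Irr$ with $D_\sigma(\pi)\ne0$ there are non-zero maps, unique up to scalars,
\[ j_\pi:D_\sigma(\pi)\boxtimes\sigma\hookrightarrow\Jr\pi,\qquad p_\pi:\Jr\pi\twoheadrightarrow D_\sigma(\pi)\boxtimes\sigma . \]
If $D_\sigma(\pi)=0$, we set $j_\pi=p_\pi=0$. By \eqref{eq adj}, $D_\sigma(\pi)\ne0$ as soon as $\sigma$ is a subrepresentation or a quotient of the restriction of some $\Jr_{\alpha,k}\pi$ to the last factor $G_k$.

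\subsection{Two layers of the geometric lemma}

Let $V$ be a representation of $H\times G_m$, where $H$ is a product of groups $G_i$, and let $\sigma$ be a representation of $G_k$. We form $V\times\sigma$ using the factor $G_m$. The top layer of the geometric lemma \cite{BZ77} is evaluation at the identity,
\[ e_V:\Jr_{m,k}(V\times\sigma)\twoheadrightarrow V\boxtimes\sigma . \]
If $m\ge k>0$, the open orbit gives the bottom layer
\[ b_V:(\Jr_{m-k,k}V)\times_1\sigma\hookrightarrow\Jr_{m,k}(V\times\sigma), \]
where $\times_1$ multiplies $\sigma$ with the factor $G_{m-k}$. Both maps are natural in $V$, and $e_Vb_V=0$. When $m=k$, the source of $b_V$ is the space $V\otimes\sigma$.

Now let $\pi$ be a representation of $G_n$ and $V=\Jr_{\alpha,m}\pi$. Restricting functions to the Levi subgroup of type $(\alpha,m+k)$, and projecting their values to $V\otimes\sigma$, induces a map
\[ h:\Jr_{\alpha,m,k}(\pi\times\sigma)\to\Jr_{m,k}(V\times\sigma). \]

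\begin{lemma}\label{lem layers}
We have $e_V\circ h=\Jr(e_\pi)$. If $m=k$, then $h\circ\Jr(b_\pi)=b_V\circ e'$, where
\[ e':\Jr_{\alpha,k}\big((\Jr_{n-k,k}\pi)\times_1\sigma\big)\to V\otimes\sigma \]
is evaluation at the identity.
\end{lemma}

\begin{proof}
Both sides of the first identity evaluate a function at $1$.

For the second, embed $G_{2k}$ in the lower right corner of $G_{n+k}$. Let $w\in G_{2k}$ exchange the two blocks, and let $U$ be the unipotent radical of $P_{k,k}\subset G_{2k}$. The image of $b_\pi$ consists of the classes of functions $f$ supported in $P_{n,k}wP_{n,k}$. Up to a modulus character in $x$, such a class corresponds to
\[ x\mapsto\int_U\overline{f(wux)}\,du\qquad(x\in G_n), \]
where the bar is the projection to $\Jr_{n-k,k}\pi\otimes\sigma$.

An element of $G_{2k}$ lies in $P_{n,k}wP_{n,k}$ exactly when its lower left $k\times k$ block is invertible. So $f|_{G_{2k}}$ is supported in $P_{k,k}wP_{k,k}$. Hence $h(f)$ is the image under $b_V$ of the class of $\int_U\overline{f(wu)}\,du$, which is the value of the function above at $x=1$.
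\end{proof}

\subsection{Unmixed pairs}

Being a left factor, or a right factor, is a transitive relation. A pair $(\pi_1,\pi_2)$ in $\Irr$ is \emph{unmixed} if $\cR(\pi_1)\cap\cL(\pi_2)=\{\emptyset\}$. In this case only the top layer of the geometric lemma contributes to the cuspidal support of $\pi_1$, so
\begin{equation}\label{eq unmixed}
(\pi_1\times\pi_2)_{\cs(\pi_1)}\cong\pi_1\boxtimes\pi_2\quad\text{via }e_{\pi_1}.
\end{equation}

\section{Intertwining operators on Jacquet modules}\label{s poles}

Throughout this section, $\sigma\in\Irr^\square$ and $k=n(\sigma)>0$.

\subsection{Splitting the top layer}

Let $A=\mathbb C[t]_{(t)}$. Let $\sigma_t$ be $\sigma\otimes A$ twisted by the character $x\mapsto(1+t)^{\mathrm{val}(\mathrm{Nrd}\,x)}$. For a finite length representation $V$ of $H\times G_m$, put
\[ J(V)=\Jr_{m,k}(V\times\sigma_t). \]
The functor $J$ is exact. By the geometric lemma, $J(V)$ is torsion free over $A$, and $J(V)/tJ(V)=\Jr_{m,k}(V\times\sigma)$.

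Let $z$ be a uniformizer of $F$, viewed in the center of the last factor $G_k$. Consider the layer of $J(V)$ in which $i$ of the last $k$ coordinates come from $\sigma_t$. On it, $z$ is annihilated by a polynomial whose roots lie in $\mathbb C^\times(1+t)^{di}$. The top layer is the only one with $i=k$. Hence $e_V$ has a unique $G_m\times G_k$-equivariant section $s_V$ over $\mathbb C(t)$. Since the corresponding projector is a polynomial in $z$, the map $t^as_V$ is defined over $A$ for large $a$.

Let $\Lambda_\sigma(V)$ be the least such $a\geq0$. For $a\ge\Lambda_\sigma(V)$, reduction of $t^as_V$ modulo $t$ gives
\[ s^a_V:V\boxtimes\sigma\to\Jr_{m,k}(V\times\sigma). \]
If $V\ne0$, then $s_V^a\neq0$ exactly when $a=\Lambda_\sigma(V)$, and $e_Vs^a_V\neq0$ exactly when $a=0$.

This definition agrees with the one in the introduction. Indeed, let $u:V\boxtimes\sigma_t\to\Jr(\sigma_t\times V)$ be the bottom layer. The standard intertwining operator $M_V:\sigma_t\times V\to V\times\sigma_t$ is characterized by $e_V\circ\Jr(M_V)\circ u=\mathrm{id}$; see \cite[IV.1]{Wa03} and \cite[Section 7]{Da05}. Thus $s_V=\Jr(M_V)\circ u$. Modulo $t$, the map $u$ is the unit of the second adjunction \cite{BeKa15}. So the leading coefficient of $M_V$ gives a non-zero leading coefficient of $s_V$, and the two poles have the same order.

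The uniqueness of the section has two consequences.
\begin{itemize}
\item[(N1)] If $\phi:V\to V'$ is $G_m$-equivariant, then $J(\phi)\,s_V=s_{V'}(\phi\otimes1)$. Here $V'$ may be a representation of $H'\times G_m$ for another group $H'$.
\item[(N2)] If $V=\Jr_{\alpha,m}\pi$, then $s_V=h\circ\Jr(s_\pi)$, by the first identity of Lemma \ref{lem layers}. In particular $\Lambda_\sigma(V)\le\Lambda_\sigma(\pi)$.
\end{itemize}

\subsection{The leading term}

Let $\pi\in\Irr$ and $V=\Jr_{\alpha,k}\pi$. Apply $\Jr_\alpha$ to $j_\pi$ and $p_\pi$, to obtain
\[ j:\Jr_\alpha D_\sigma(\pi)\otimes\sigma\hookrightarrow V,\qquad p:V\twoheadrightarrow\Jr_\alpha D_\sigma(\pi)\otimes\sigma . \]
Define an endomorphism of the space $V\otimes\sigma$ by
\[ c=(j\otimes1)\circ\mathrm{flip}\circ(p\otimes1), \]
where $\mathrm{flip}$ exchanges the two copies of $\sigma$. Then
\begin{equation}\label{eq c}
\im c=(\im j)\otimes\sigma,\qquad\ker c=(\ker p)\otimes\sigma .
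\end{equation}

\begin{proposition}\label{prop leading}
Suppose $D_\sigma(\pi)\ne0$, and let $a=\Lambda_\sigma(\pi)$. Then $a>0$, and $s^a_V$ equals $b_V\circ c$ up to a non-zero scalar.
\end{proposition}

\begin{proof}
Let $\kappa=D_\sigma(\pi)$, and let $i:\pi\hookrightarrow\kappa\times\sigma$ be adjoint to $p_\pi$. We have $(\kappa\boxtimes\sigma)\times_1\sigma=(\kappa\times\sigma)\boxtimes\sigma$, so there is an injective map
\[ \pi\boxtimes\sigma\xrightarrow{\ i\boxtimes1\ }(\kappa\times\sigma)\boxtimes\sigma\xrightarrow{\ j_\pi\times_1\sigma\ }(\Jr\pi)\times_1\sigma\xrightarrow{\ b_\pi\ }\Jr(\pi\times\sigma). \]
By \eqref{eq one}, $s^a_\pi$ is a non-zero multiple of this map. Hence $e_\pi s^a_\pi=0$, and $a>0$.

By (N2) and Lemma \ref{lem layers}, $s^a_V$ is a non-zero multiple of
\[ b_V\circ e'\circ\Jr(j_\pi\times_1\sigma)\circ\Jr(i\boxtimes1). \]
Evaluation at the identity commutes with $j_\pi$, and it turns $\Jr(i)$ into $p$. The copy of $\sigma$ produced by $p$ is the one multiplied with $\kappa$, while $j$ acts on the other copy. So the composition of the last three maps is $c$.
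\end{proof}

\begin{proposition}\label{prop compare}
For $i=1,2$, let $\pi_i\in\Irr$ and $V_i=\Jr_{\alpha_i,k}\pi_i$, and define $j_i,p_i$ as above. Let $\phi:V_1\to V_2$ be a $G_k$-equivariant linear map.
\begin{enumerate}
\item If $\Lambda_\sigma(\pi_1)>\Lambda_\sigma(\pi_2)$, then $\phi j_1=0$. If $\Lambda_\sigma(\pi_1)<\Lambda_\sigma(\pi_2)$, then $p_2\phi=0$.
\item Suppose $\Lambda_\sigma(\pi_1)=\Lambda_\sigma(\pi_2)$ and both $D_\sigma(\pi_i)$ are non-zero. Then $\phi j_1\ne0$ if and only if $p_2\phi\ne0$. Moreover,
\[ \phi(\im j_1)\subset\im j_2,\qquad\phi(\ker p_1)\subset\ker p_2 . \]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ be the larger of the two orders. By (N1),
\[ \Jr(\phi\times\sigma)\,s^a_{V_1}=s^a_{V_2}(\phi\otimes1). \]
By (N2), $s^a_{V_i}=0$ whenever $\Lambda_\sigma(\pi_i)<a$. Now use Proposition \ref{prop leading}, together with the naturality and injectivity of $b$.

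In the first case of (1) we may assume $D_\sigma(\pi_1)\neq0$, and we get $(\phi\otimes1)c_1=0$. In the second case we likewise get $c_2(\phi\otimes1)=0$. In (2), the maps $(\phi\otimes1)c_1$ and $c_2(\phi\otimes1)$ agree up to a non-zero scalar. All the assertions follow from \eqref{eq c}.
\end{proof}

\subsection{Some properties of the pole order}

The following properties have well-known counterparts for quiver Hecke algebras; compare \cite[Section 3]{KKKO18}.

\begin{lemma}\label{lem order}
Let $\pi\in\Irr$.
\begin{enumerate}
\item If $\pi'$ is a right factor of $\pi$, then $\Lambda_\sigma(\pi')\le\Lambda_\sigma(\pi)$.
\item If $(\pi,\sigma)$ is unmixed, then $\Lambda_\sigma(\pi)=0$.
\item $\Lambda_\sigma(I^R_\sigma(\pi))=\Lambda_\sigma(\pi)+\Lambda_\sigma(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (N1), and because $J$ is exact with torsion free values, $\Lambda_\sigma$ does not increase on passing to subrepresentations or quotients. Now apply (N2).

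(2) Let $a=\Lambda_\sigma(\pi)$. The non-zero map $s^a_\pi$ takes values in the summand \eqref{eq unmixed}, on which $e_\pi$ is injective. So $e_\pi s^a_\pi\ne0$, and $a=0$.

(3) Put $\pi^+=I^R_\sigma(\pi)\subset\pi\times\sigma$. The operator $M_{\pi^+}$ is the restriction of
\[ M_{\pi\times\sigma}=(1\times M_\sigma)\circ(M_\pi\times1). \]
The leading coefficient of $M_\sigma$ is a non-zero scalar, since $\sigma\times\sigma$ is irreducible. Let $R\neq0$ be the leading coefficient of $M_\pi$. It suffices to show that $R\times1$ does not vanish on $\sigma\times\pi^+$.

Evaluation at the identity maps $\sigma\times\pi^+\subset(\sigma\times\pi)\times\sigma$ onto $(\sigma\times\pi)\boxtimes\sigma$, because $\Jr\pi^+\to\pi\boxtimes\sigma$ is onto. It maps $(\ker R)\times\sigma$ into the proper subspace $(\ker R)\boxtimes\sigma$. So $\sigma\times\pi^+\not\subset(\ker R)\times\sigma$.
\end{proof}

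\section{Strong commutativity and duality}\label{s strong}

\subsection{A one-sided statement}

In the next proposition only $\sigma$ is assumed to be $\square$-irreducible.

\begin{proposition}\label{prop one}
Let $\sigma\in\Irr^\square$ and $\lambda,\pi,\omega\in\Irr$, with $n(\sigma)\le n(\pi)$. Consider the condition
\begin{equation}\label{eq star}
D_\sigma(\pi)\ne0\quad\text{and}\quad\Lambda_\sigma(\omega)=\Lambda_\sigma(\pi).
\end{equation}
\begin{enumerate}
\item Let $q:\Jr\omega\to\lambda\boxtimes\pi$ be non-zero. Then $\Jr(q)\circ\Jr(j_\omega)\ne0$ if and only if \eqref{eq star} holds. In that case its image is $\lambda\boxtimes\im j_\pi$.
\item Let $i:\lambda\boxtimes\pi\to\Jr\omega$ be non-zero. Then $\Jr(p_\omega)\circ\Jr(i)\ne0$ if and only if \eqref{eq star} holds. In that case it factors through $1\boxtimes p_\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $k=n(\sigma)>0$. Let $V$ be the Jacquet module of $\omega$ for the blocks $(n(\lambda),n(\pi)-k,k)$. In both parts $\pi$ is a right factor of $\omega$, so $\Lambda_\sigma(\pi)\le\Lambda_\sigma(\omega)$.

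(1) For a non-zero linear form $\ell$ on $\lambda$, the map
\[ \phi_\ell=(\ell\otimes1)\circ\Jr(q):V\to\Jr\pi \]
is surjective and $G_k$-equivariant.

Suppose $\Jr(q)\Jr(j_\omega)\ne0$. Then $\phi_\ell\circ\Jr(j_\omega)\ne0$ for some $\ell$. Hence $\sigma$ embeds in $\Jr\pi$, and $D_\sigma(\pi)\ne0$. Proposition \ref{prop compare}(1) gives $\Lambda_\sigma(\omega)\le\Lambda_\sigma(\pi)$, so \eqref{eq star} holds.

Conversely, assume \eqref{eq star}. Then $p_\pi\phi_\ell\ne0$ for every $\ell\neq0$, so $D_\sigma(\omega)\ne0$. By Proposition \ref{prop compare}(2), $\phi_\ell\circ\Jr(j_\omega)$ is non-zero, with image in $\im j_\pi$. Thus the image of $\Jr(q)\Jr(j_\omega)$ is a non-zero subrepresentation of the irreducible representation $\lambda\boxtimes\im j_\pi$.

(2) For $0\neq v\in\lambda$, the map $\phi_v=\Jr(i)(v\otimes\cdot\,):\Jr\pi\to V$ is injective and $G_k$-equivariant.

If $\Jr(p_\omega)\phi_v\neq0$ for some $v$, then $\sigma$ is a quotient of $\Jr\pi$, so $D_\sigma(\pi)\ne0$. Proposition \ref{prop compare}(1) again gives \eqref{eq star}.

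Conversely, assume \eqref{eq star}. Then $\phi_vj_\pi\ne0$ for every $v\neq0$, so $D_\sigma(\omega)\neq0$. By Proposition \ref{prop compare}(2), $\Jr(p_\omega)\phi_v$ is non-zero and vanishes on $\ker p_\pi$.
\end{proof}

\subsection{Equivalent definitions}

\begin{theorem}\label{thm equiv}
Let $\sigma,\sigma'\in\Irr^\square$ and $\pi\in\Irr$. Put $\omega=I^L_{\sigma'}(\pi)$ and $\tau=D^R_\sigma(\omega)$. The following are equivalent:
\begin{enumerate}
\item $(\sigma,\sigma',\pi)$ is pre-RdLi-commutative;
\item $(\sigma,\sigma',\pi)$ is strongly RdLi-commutative;
\item $D^R_\sigma(\pi)\ne0$ and $\Lambda^R_\sigma(\omega)=\Lambda^R_\sigma(\pi)$;
\item $(\sigma',\sigma,\tau)$ is pre-LdRi-commutative;
\item $(\sigma',\sigma,\tau)$ is strongly LdRi-commutative;
\item $\tau\ne0$, $D^L_{\sigma'}(\tau)\ne0$ and $\Lambda^L_{\sigma'}(\omega)=\Lambda^L_{\sigma'}(\tau)$.
\end{enumerate}
If they hold, then $\tau\cong I^L_{\sigma'}\circ D^R_\sigma(\pi)$.
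\end{theorem}

\begin{proof}
We may assume $\tau\neq0$ and $n(\sigma)\le n(\pi)$, since otherwise all six conditions fail. For (3), note that $D^R_\sigma(\pi)\neq0$ implies $\tau\neq0$.

Write $j^L_\omega,p^L_\omega$ for the maps attached to $D^L_{\sigma'}(\omega)=\pi$. By \eqref{eq g}, the map \eqref{eq triple} corresponds to $\Jr(p^L_\omega)\circ\Jr(j_\omega)$. Proposition \ref{prop one}(1) therefore shows that (1), (2) and (3) are equivalent. When they hold, \eqref{eq triple} embeds $\tau$ in $\sigma'\times D^R_\sigma(\pi)$, which gives the last assertion.

We have $\omega=I^R_\sigma(\tau)$. The map defining (4) corresponds in the same way to $\Jr(p_\omega)\circ\Jr(j^L_\omega)$. By the left version of Proposition \ref{prop one}(1), its non-vanishing is equivalent to each of (4), (5) and (6). By Proposition \ref{prop one}(2), its non-vanishing is also equivalent to (3).
\end{proof}

\begin{corollary}\label{cor duality}
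Theorem \ref{thm B} holds.
\end{corollary}

\begin{proof}
The only if direction is contained in Theorem \ref{thm equiv}. For the converse, put $\tau=I^L_{\sigma'}\circ D^R_\sigma(\pi)$ and apply the left version of Theorem \ref{thm equiv} to $(\sigma',\sigma,\tau)$. Then use $I^R_\sigma\circ D^L_{\sigma'}(\tau)\cong\pi$.
\end{proof}

\section{Separation and branching laws}\label{s sep}

\subsection{A common factor}

\begin{lemma}\label{lem common}
Let $\xi,\lambda\in\Irr$, and let $\beta$ be a minimal non-empty element of $\cR(\xi)\cap\cL(\lambda)$. There is $\mu\in\Irr^\square$ such that every right factor of $\xi$, and every left factor of $\lambda$, with cuspidal support $\beta$ is isomorphic to $\mu$.
\end{lemma}

\begin{proof}
Let $\mu_1$ be a right factor of $\xi$ and $\mu_2$ a left factor of $\lambda$, both with support $\beta$. It suffices to show that $\mu_1\cong\mu_2\in\Irr^\square$. By minimality,
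\begin{equation}\label{eq min}
\cR(\mu_1)\cap\cL(\mu_2)=\{\emptyset,\beta\}.
\end{equation}
An irreducible representation is the product, in any order, of its parts on the different cuspidal lines. So $\beta$ lies on a single line $\{\rho_i\}_{i\in\mathbb Z}$.

We use the following description \cite{Ze80,Ta90}. The irreducible representations supported on a segment correspond to the orientations of the path on that segment. The minimal Jacquet module of such a representation consists of the orderings compatible with its orientation. These representations are ladders, so they are $\square$-irreducible \cite{LM16,LM18}.

\medskip
\noindent{\bf Step 1: $\beta$ is a sum of segments in $\cL(\mu_2)$, and also a sum of segments in $\cR(\mu_1)$.}
Let $\mathfrak n$ be the Lie algebra spanned by the matrix units $E_{a,b}$ with $a<b$, and put $E_i=E_{i,i+1}$. For a finite length representation $V$ supported on the line, there is a linear form $\chi_V$ on $U(\mathfrak n)$ such that
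\[ \chi_V(E_{i_1}\cdots E_{i_s})=[\Jr V:\rho_{i_1}\boxtimes\cdots\boxtimes\rho_{i_s}]. \]
Indeed, for the Zelevinsky representation of the segment $[a,b-1]$, take the $(a,b)$ matrix coefficient of the natural representation of $\mathfrak n$. By the geometric lemma, products of these representations correspond to tensor products. Such products span the Grothendieck group.

Attach to $E_{a,b}$ the segment $[a,b-1]$. Order the $E_{a,b}$ so that those whose segments are not in $\cL(\mu_2)$ come first. By the PBW theorem, $\chi_{\mu_2}$ is non-zero on some ordered monomial. Expanding this monomial in the $E_i$ shows that the segment of its first factor lies in $\cL(\mu_2)$. By the choice of order, so do the segments of all its factors. Their sum is $\beta$. The argument for $\cR(\mu_1)$ is the same, using the last factor.

\medskip
\noindent{\bf Step 2: $\beta$ is a segment.}
For $a<b$, draw an arrow $a\to b$ if $[a,b-1]\in\cR(\mu_1)$, and an arrow $b\to a$ if $[a,b-1]\in\cL(\mu_2)$. The two decompositions in Step 1 give a non-empty multiset of arrows with equal in-degree and out-degree at every vertex. So there is a directed cycle.

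If a segment in $\cL(\mu_2)$ is cut into two pieces, then one of the pieces lies in $\cL(\mu_2)$, by the description through orientations. The same holds for $\cR(\mu_1)$. Hence, if $x\to y$ and $v$ lies strictly between $x$ and $y$, then $x\to v$ or $v\to y$.

Take a shortest directed cycle, and suppose it has at least three vertices. Choose a vertex $v$ that is neither the smallest nor the largest. One of the two paths joining the extreme vertices avoids $v$, so it contains an arrow $x\to y$ passing over $v$. Either chord $x\to v$ or $v\to y$ then gives a shorter cycle, a contradiction. So the cycle has length two. It gives a segment in $\cR(\mu_1)\cap\cL(\mu_2)$, which is $\beta$ by \eqref{eq min}.

\medskip
\noindent{\bf Step 3: $\mu_1\cong\mu_2$.}
Otherwise the two orientations differ on some edge. Cut $\beta$ at that edge. The piece that can be placed first for $\mu_2$ can be placed last for $\mu_1$. This contradicts \eqref{eq min}.
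\end{proof}

\subsection{Commutative triples for sequences}

Let $\boldsymbol\sigma=(\sigma_1,\ldots,\sigma_a)$ and $\boldsymbol\sigma'=(\sigma'_1,\ldots,\sigma'_b)$ be sequences in $\Irr^\square$, and let $\pi\in\Irr$. Put
\[ \pi_{i,j}=I^L_{\sigma'_j}\circ\cdots\circ I^L_{\sigma'_1}\circ D^R_{\sigma_i}\circ\cdots\circ D^R_{\sigma_1}(\pi). \]
Following \cite[Definition 12.2]{Ch22a}, we call $(\boldsymbol\sigma,\boldsymbol\sigma',\pi)$ \emph{strongly RdLi-commutative} if $\pi_{a,0}\neq0$ and all the $ab$ triples $(\sigma_i,\sigma'_j,\pi_{i-1,j-1})$ are strongly RdLi-commutative. Put
\[ \omega=\pi_{0,b},\qquad\tau_i=D^R_{\sigma_i}\circ\cdots\circ D^R_{\sigma_1}(\omega),\qquad\tau=\tau_a . \]

\begin{theorem}\label{thm sep}
The triple $(\boldsymbol\sigma,\boldsymbol\sigma',\pi)$ is strongly RdLi-commutative if and only if $\tau\ne0$ and $(\tau,\pi)$ is separated in $\omega$.
\end{theorem}

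\begin{proof}[Proof of the if direction]
Let $\gamma$ give the separation, and write $\omega_\gamma=\xi\boxtimes\lambda_0$. We prove by induction on $i$ that:
\begin{itemize}
\item $\pi_{i,0}\ne0$ and $\pi_{i,b}\cong\tau_i$;
\item $(\tau_i)_\gamma\cong\xi\boxtimes\lambda_i$ for some $\lambda_i\in\Irr$;
\item $\Jr\pi_{i,0}$ has an irreducible quotient with second factor $\lambda_i$.
\end{itemize}

For $i=0$, only the last point needs proof. Since $\omega\hookrightarrow\sigma'_b\times\cdots\times\sigma'_1\times\pi$, there is a surjection $\Jr\omega\to\lambda'\boxtimes\pi$ with $\lambda'\in\Irr$. Let $W$ be the summand of $\Jr\pi$ whose second factor has support $\cs(\lambda_0)$. It is non-zero by hypothesis. Then $\lambda'\boxtimes W$ is a quotient of $\Jr\xi\boxtimes\lambda_0$, so every irreducible quotient of $W$ has second factor $\lambda_0$.

Assume the three points for $i-1$. Let $q:\Jr\tau_{i-1}\to\xi\boxtimes\lambda_{i-1}$ be the projection. We have $\gamma\in\cL(\tau)\subset\cL(\tau_i)$, and $\Jr(q)\circ\Jr(j_{\tau_{i-1}})$ is injective on $(\tau_i)_\gamma\boxtimes\sigma_i\ne0$. Proposition \ref{prop one}(1) gives
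\[ \lambda_i:=D_{\sigma_i}(\lambda_{i-1})\ne0,\qquad(\tau_i)_\gamma\cong\xi\boxtimes\lambda_i,\qquad\Lambda_{\sigma_i}(\tau_{i-1})=\Lambda_{\sigma_i}(\lambda_{i-1}). \]
By Lemma \ref{lem order}(1),
\[ \Lambda_{\sigma_i}(\lambda_{i-1})\le\Lambda_{\sigma_i}(\pi_{i-1,0})\le\cdots\le\Lambda_{\sigma_i}(\pi_{i-1,b})=\Lambda_{\sigma_i}(\tau_{i-1}), \]
so all these numbers are equal.

Apply Proposition \ref{prop one}(1) to the quotient of $\Jr\pi_{i-1,0}$ in the third point. This gives $\pi_{i,0}\ne0$, and the third point for $i$. Theorem \ref{thm equiv} now shows, successively for $j=1,\ldots,b$, that $(\sigma_i,\sigma'_j,\pi_{i-1,j-1})$ is strongly RdLi-commutative and that $D_{\sigma_i}(\pi_{i-1,j})\cong\pi_{i,j}$. In particular $\pi_{i,b}\cong\tau_i$. This completes the induction, and shows that all $ab$ triples are strongly RdLi-commutative.
\end{proof}

\begin{proof}[Proof of the only if direction]
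Write $\xi\preceq\xi'$ if $\xi\boxtimes\lambda\hookrightarrow\Jr\xi'$ for some $\lambda\in\Irr$. By second adjointness this relation is transitive. In particular $\tau\preceq\omega$.

For $\xi\in\Irr$, put $\xi_b=\xi$ and $\xi_{j-1}=D^L_{\sigma'_j}(\xi_j)$. Call $\xi$ \emph{good} if $\xi\preceq\tau$, $\xi_0\ne0$, and
\[ \Lambda^L_{\sigma'_j}(\xi_j)=\Lambda^L_{\sigma'_j}(\pi_{0,j})\qquad(1\le j\le b). \]
By Theorem \ref{thm equiv}, applied to all $ab$ triples, $\tau\cong\pi_{a,b}$ is good. Choose a good $\xi$ with $n(\xi)$ minimal, and choose $\lambda\in\Irr$ with $\xi\boxtimes\lambda\hookrightarrow\Jr\omega$.

Applying the left version of Proposition \ref{prop one}(2) for $j=b,\ldots,1$, we obtain
\begin{equation}\label{eq emb}
\xi_j\boxtimes\lambda\hookrightarrow\Jr\pi_{0,j}\qquad(0\le j\le b).
\end{equation}
Thus $\cs(\lambda)\in\cR(\pi)$, and also $\gamma:=\cs(\xi)\in\cL(\tau)$.

It suffices to prove that $(\xi,\lambda)$ is unmixed. Indeed, $\omega$ is a quotient of $\lambda\times\xi$, which has the same composition factors as $\xi\times\lambda$. So \eqref{eq unmixed} will then show that $\omega_\gamma$ is irreducible.

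Suppose $(\xi,\lambda)$ is not unmixed, and take $\beta$ and $\mu$ from Lemma \ref{lem common}. The summands of $\Jr\xi$ and $\Jr\lambda$ determined by $\beta$ have irreducible subrepresentations. Hence $D^R_\mu(\xi)\neq0$ and $D^L_\mu(\lambda)\ne0$.

\medskip
\noindent\emph{Claim: if $j\geq1$ and $D^R_\mu(\xi_j)\ne0$, then $(\mu,\sigma'_j,\xi_{j-1})$ is strongly RdLi-commutative.}

Write $\xi^+_j=I^R_\mu(\xi_j)$. By \eqref{eq emb} and second adjointness, there is a non-zero map
\[ (\mu\times\xi_j)\boxtimes D^L_\mu(\lambda)\to\Jr\pi_{0,j}. \]
So the cosocle $\xi_j^+$ of $\mu\times\xi_j$ is a left factor of $\pi_{0,j}$. Also $\xi_j$ is a left factor of $\xi_j^+$. By goodness and the left version of Lemma \ref{lem order}(1),
\[ \Lambda^L_{\sigma'_j}(\xi_j^+)=\Lambda^L_{\sigma'_j}(\xi_j). \]
The left version of Theorem \ref{thm equiv}, applied to $(\sigma'_j,\mu,\xi_j)$, now gives
\[ D^L_{\sigma'_j}(\xi_j^+)\cong\xi_{j-1}^+,\qquad\Lambda^R_\mu(\xi_j^+)=\Lambda^R_\mu(\xi^+_{j-1}). \]
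By Lemma \ref{lem order}(3), $\Lambda^R_\mu(\xi_j)=\Lambda^R_\mu(\xi_{j-1})$. This number is positive by Proposition \ref{prop leading}. So $(\xi_{j-1},\mu)$ is not unmixed, by Lemma \ref{lem order}(2).

A non-empty element of $\cR(\xi_{j-1})\cap\cL(\mu)$ lies in $\cR(\xi)\cap\cL(\lambda)$ and is contained in $\beta$. It therefore equals $\beta$. The corresponding right factors of $\xi_{j-1}$ are right factors of $\xi$, so they are all $\mu$. Hence $D^R_\mu(\xi_{j-1})\ne0$. Condition (3) of Theorem \ref{thm equiv} holds, and the claim follows.

\medskip
Apply the claim for $j=b,\ldots,1$. By Theorem \ref{thm equiv},
\[ D^L_{\sigma'_j}(D^R_\mu(\xi_j))\cong D^R_\mu(\xi_{j-1})\neq0,\qquad\Lambda^L_{\sigma'_j}(D^R_\mu(\xi_j))=\Lambda^L_{\sigma'_j}(\xi_j). \]
So $D^R_\mu(\xi)$ is good. This contradicts the minimality of $n(\xi)$.
\end{proof}

\subsection{Generalized GGP relevant pairs}

Let $D=F$ and $\nu=|\det|$. For a multisegment $\mathfrak m$, let $D^R_{\mathfrak m}$ and $I^L_{\mathfrak m}$ be the compositions of the derivatives and integrals for the essentially square-integrable representations attached to its segments, in the order of \cite[Section 12.1]{Ch22a}. A pair $(\pi,\pi')$ is \emph{relevant} if there are $\mathfrak m,\mathfrak n$ such that $(\mathfrak m,\mathfrak n,\nu^{1/2}\pi)$ is strongly RdLi-commutative and $\pi'\cong I^L_{\mathfrak n}\circ D^R_{\mathfrak m}(\nu^{1/2}\pi)$.

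\begin{corollary}\label{cor ggp}
Let $\pi,\pi'\in\Irr$. Then $(\pi,\pi')$ is relevant if and only if there are multisegments $\mathfrak m,\mathfrak n$ such that, for $\omega=I^L_{\mathfrak n}(\nu^{1/2}\pi)$, we have $D^R_{\mathfrak m}(\omega)\cong\pi'$ and $(\pi',\nu^{1/2}\pi)$ is separated in $\omega$. When $n(\pi)=n+1$ and $n(\pi')=n$, this is equivalent to $\Hom_{G_n}(\pi,\pi')\ne0$.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{thm sep}, together with the isomorphism $\tau\cong\pi_{a,b}$ from its proof. The second follows from Chan's theorem that $\Hom_{G_n}(\pi,\pi')\neq0$ if and only if $(\pi,\pi')$ is relevant \cite[Theorem 4.1]{Ch22b}.
\end{proof}

\section{Arbitrary irreducible representations}\label{s general}

\subsection{Quiver Hecke algebras}

Let $Q$ be the quiver whose vertices are the cuspidal representations, with an arrow from each one to the next on its cuspidal line. It is a disjoint union of quivers of type $A_\infty$. For a finite multiset $\beta$ of vertices, let $R(\beta)$ be the graded quiver Hecke algebra, with polynomial generators $x_i$ of degree two. Put $R(\beta_1,\ldots,\beta_s)=\bigotimes_iR(\beta_i)$. We use three standard facts.

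\smallskip
\noindent(K1) Finite length representations of a Levi subgroup with cuspidal support $(\beta_1,\ldots,\beta_s)$ are equivalent to finite-dimensional $R(\beta_1,\ldots,\beta_s)$-modules on which the $x_i$ are nilpotent. The summands of Jacquet functors correspond to the restrictions $M\mapsto e(\beta',\beta'')M$, compatibly with restriction in stages. This combines the equivalence with modules over affine Hecke algebras of type $A$ \cite{BuKu98,BuKu99,SS12} and the isomorphisms of \cite{BrKl09,Ro08}. We keep the notation $\Jr$ for restriction.

\smallskip
\noindent(K2) The anti-involution fixing the generators defines an exact duality $M\mapsto M^*$, which commutes with restriction. Each simple module has a unique grading for which it is self-dual \cite{KL09}. We give simple modules this grading. Write $T\langle m\rangle$ for $T$ with degrees raised by $m$, and say that it has \emph{weight} $m$ when $T$ is simple. The duality negates weights.

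\smallskip
\noindent(K3) Let $E_\beta$ be the space of representations of $Q$ of dimension vector $\beta$. Let $\mathcal S_\beta$ be the sum of the self-dual direct images of the constant sheaves on the varieties of stable complete flags. Then $R(\beta)$ is the equivariant Ext algebra of $\mathcal S_\beta$, and the $x_i$ are the Chern classes of the tautological line bundles \cite{VV11,Ro12}. We have $\mathcal S_\beta=\bigoplus_SS\otimes\IC_S$, where $S$ runs over the self-dual simple modules and the $\IC_S$ are distinct simple perverse sheaves. The inclusion of $R(\beta_1,\beta_2)$ is induced by Lusztig's induction $*$, with $\mathcal S_{\beta_1}*\mathcal S_{\beta_2}=e(\beta_1,\beta_2)\mathcal S_{\beta_1+\beta_2}$.

\smallskip
By (K3), $R(\beta)$ is graded Morita equivalent to the Ext algebra of $\bigoplus_S\IC_S$. This algebra is non-negatively graded, with semisimple part of degree zero. The same holds for $R(\beta_1,\ldots,\beta_s)$. Consequently:
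\begin{itemize}
\item[(P)] A finite-dimensional graded module whose composition factors all have the same weight is semisimple.
\end{itemize}

\subsection{Hard Lefschetz for Jacquet modules}

\begin{lemma}\label{lem HL}
Let $S$ be a simple $R(\beta_1+\beta_2)$-module and $M=e(\beta_1,\beta_2)S$. Let $L$ be the sum of the $x_i$ over one of the two blocks.
\begin{enumerate}
\item If $T$ is simple and $T\langle m\rangle$ is a graded submodule of $M$, then $m\ge0$ and $T\langle m\rangle\subset\ker L\cap L^mM$.
\item For $m\geq0$, all composition factors of $\ker L\cap L^mM$ have weight at least $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $L$ is central in $R(\beta_1,\beta_2)$ and has degree two. For a simple module $T=T_1\boxtimes T_2$ with graded projective cover $P_T$, put $X_T=\Hom^\bullet(P_T,M)$. Its part of degree $m$ counts the composition factors $T\langle m\rangle$ of $M$.

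By (K3), $X_T$ is the graded multiplicity space of $\IC_S$ in $\IC_{T_1}*\IC_{T_2}$. This complex is the direct image of a simple perverse sheaf of geometric origin under a projective map. The source of the map is the variety of pairs consisting of a point of $E_{\beta_1+\beta_2}$ and a stable graded subspace of the prescribed dimension. The element $L$ acts by the first Chern class of the tautological subbundle or quotient bundle, which is relatively ample up to sign. The relative hard Lefschetz theorem \cite[Th\'eor\`eme 6.2.10]{BBD82} shows that
\[ L^m:(X_T)_{-m}\to(X_T)_m \]
is an isomorphism for all $m\ge0$.

Thus $X_T$ is a direct sum of Jordan blocks for $L$, each running from a degree $-m$ to the degree $m$. It follows that $\ker L\cap L^mX_T$ is the part of $\ker L$ in degrees at least $m$, and that $\ker L$ has no part in negative degrees. Since $\Hom^\bullet(P_T,-)$ is exact, this proves (2). It also proves (1), because $L$ annihilates every graded simple module.
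\end{proof}

\subsection{Proof of Theorem \ref{thm E}}

(1) By (K1) we may work with quiver Hecke algebras. The maps $\iota$ and $q$ are sums of homogeneous maps, so $\im g$ is contained in the sum of the images attached to pairs of homogeneous components. We may therefore assume that
\[ \iota:(\tau\boxtimes\sigma)\langle a\rangle\to\Jr\omega,\qquad q:\Jr\omega\to(\sigma'\boxtimes\pi)\langle-b\rangle \]
have degree zero.

Let $L$ be the sum of the $x_i$ over the block of $\sigma$. By Lemma \ref{lem HL}(1), $a\geq0$ and $\im\iota\subset\ker L\cap L^a\Jr\omega$. Since $\Jr(q)$ commutes with $L$,
\[ \im g\subset\big(\sigma'\boxtimes(\ker L\cap L^a\Jr\pi)\big)\langle-b\rangle . \]
Apply Lemma \ref{lem HL}(2) to the simple module $\pi$. It shows that all weights of $\im g$ are at least $a-b$.

By (K2), $g^*=\Jr(\iota^*)\circ\Jr(q^*)$, where
\[ q^*:(\sigma'\boxtimes\pi)\langle b\rangle\to\Jr\omega,\qquad\iota^*:\Jr\omega\to(\tau\boxtimes\sigma)\langle-a\rangle . \]
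Repeat the argument with the block of $\sigma'$ and the simple module $\tau$. All weights of $\im g^*\cong(\im g)^*$ are then at least $b-a$. So all weights of $\im g$ are at most $a-b$. Hence $\im g$ has the single weight $a-b$, and it is semisimple by (P).

(2) The duality in (K2) gives the bijection $(\iota,q)\mapsto(\iota^*,q^*)$. The image of $g^*$ is dual to the image of $g$. The latter is semisimple by (1), so it is isomorphic to its dual.

(3) Suppose $g\neq0$. If $\sigma\in\Irr^\square$, then $\iota$ is a multiple of $j_\omega$, and Proposition \ref{prop one}(1) gives
\[ \im g\cong\sigma'\boxtimes D^R_\sigma(\pi)\boxtimes\sigma . \]
If $\sigma'\in\Irr^\square$, then $q$ is a multiple of $p^L_\omega$. By the left version of Proposition \ref{prop one}(2), $g$ factors through the irreducible representation $\sigma'\boxtimes D^L_{\sigma'}(\tau)\boxtimes\sigma$. \qed

\end{document}
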